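\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PB}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{The maximal valency of a line on a smooth surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine for every $d\geq 3$ the largest number of lines that can meet a given line on a smooth surface of degree $d$ in $\PB^{3}$, in characteristic zero or greater than $d$.
It equals $d(d+1)$ for even $d$, $(d-1)(d+2)$ for odd $d\neq 5$, and $29$ for $d=5$; the last value corrects a published bound of $28$.
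Moreover, we give equations for all surfaces of degree $d\geq 6$ on which the maximum is attained.
\end{abstract}

\maketitle

\section{Introduction}

Configurations of lines on surfaces in projective three-space are among the oldest subjects of algebraic geometry.
A smooth cubic surface contains $27$ lines, and a smooth complex quartic contains at most $64$ lines; see \cite{Seg43,RS15,DIS17}.
Much less is known in higher degree; see e.g., \cite{BS07,YZ26} for constructions and \cite{BR23} for an upper bound.
A basic invariant in this subject is the {\it valency} $v(L)$ of a line $L$ on a surface $S$, that is, the number of other lines on $S$ which meet $L$.
It leads to the following problem, which goes back to Segre \cite{Seg43}:
{\it finding the largest possible valency of a line on a smooth surface of degree $d$.}

In this paper, we solve this problem in every degree.
We work over an algebraically closed field $k$ of characteristic $0$ or $p>d$, where $d\geq 3$.
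Every plane containing $L$ cuts $S$ in $L$ and a residual curve of degree $d-1$.
The line $L$ is {\it of the second kind} if it meets the general residual curve in inflection points, and {\it of the first kind} otherwise.
Segre \cite{Seg43} proved that $v(L)\leq 8d-14$ for lines of the first kind.
This gives the classical value $10$ on cubic surfaces.
He also claimed that $v(L)\leq 18$ for every line on a quartic.
Rams--Sch\"utt \cite{RS15} found that this fails for lines of the second kind, and that the maximum on quartics is $20$.
In \cite{RS20}, they attached to a line on a surface of arbitrary degree a sequence of rational functions which detect the incident lines, and they stated that the maximum on quintics in characteristic zero is $28$.
To our knowledge, the maximum was not known for any $d\geq 6$.
Our first result gives its value.

\begin{thm}\label{mainthm}
Let $L$ be a line on a smooth surface $S\subset\PB^{3}$ of degree $d\geq 3$. Then
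$$
v(L)\leq
\begin{cases}
d(d+1) & \textrm{if $d$ is even};\\
29 & \textrm{if $d=5$};\\
(d-1)(d+2) & \textrm{if $d$ is odd and $d\neq 5$}.
\end{cases}
$$
Moreover, for every $d\geq 3$, this bound is attained over $k$.
\end{thm}

In particular, the bound $28$ stated in \cite{RS20} has to be raised by one.
For instance, the complex quintic
$$
x^{3}(xy-2zw-4yz)-w^{3}(zw-2xy-4yz)+(y^{3}-z^{3})(xy+zw-yz)=0
$$
is smooth, and its line $y=z=0$ meets $29$ other lines.
Since this disagrees with the literature, Proposition \ref{quintic-prop} verifies both assertions in full, by calculations which can be done by hand.

It is natural to ask which surfaces attain the bound.
Put $n:=d-1$.
For a Laurent polynomial $A(u)=\sum_{i=-1}^{d+1}a_{i}u^{i}$, we consider the norm
\begin{equation}\label{norm}
N_{A}(w,x,y;\gamma):=\prod_{u^{n}=\gamma}\big(x-uw-A(u)y\big)=\sum_{i=0}^{n}N_{i}(w,x;\gamma)\,y^{i}.
\end{equation}
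For a binary form $f(y,z)$ of degree $d$, we set
\begin{equation}\label{family}
F_{A,f}:=\sum_{i=0}^{n-1}y^{i+1}N_{i}(w,x;z/y)+f(y,z)
\quad\textrm{and}\quad
c(\gamma):=f(1,\gamma)-N_{n}(\gamma).
\end{equation}
Then $F_{A,f}$ is a form of degree $d$ (see Lemma \ref{family-lem}).
Our second result shows that these forms account for all lines of large valency.

\begin{thm}\label{classthm}
Let $L$ be a line on a smooth surface $S\subset\PB^{3}$ of degree $d\geq 6$.
\begin{enumerate}
\item[(1)] If $v(L)\geq d^{2}+4$, then in suitable coordinates $S=\{F_{A,f}=0\}$ and $L=\{y=z=0\}$.
Exactly $d+2$ planes through $L$ cut $S$ in $d$ lines, and $v(L)-(d-1)(d+2)\in\{0,1,2\}$.
\item[(2)] If $d$ is even, then $v(L)=d(d+1)$ if and only if $(S,L)$ has such an equation in which $A(-u)=-A(u)$, $a_{-1}a_{d+1}\neq 0$, $yz$ divides $f$, and $c$ has $d+2$ distinct zeros in $k^{*}$.
\end{enumerate}
\end{thm}

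As in \cite{Seg43,RS20}, we count the lines meeting $L$ by the zeros of a function on $L$ which measures the contact of the residual curves with their tangent lines.
The difficulty lies in the poles of this function, which occur at the ramification points of the Gauss map along $L$.
The new ingredient is an estimate, derived from Lagrange's inversion formula, for the sum of the order of the pole and the number of lines through such a point.
No result of \cite{Seg43,RS15,RS20} is used in the proofs.

The paper is arranged as follows.
In Section \ref{Prelim}, we recall the pencil of residual curves, define the contact order of a line, and state Lagrange's formula.
In Section \ref{Existence}, we construct surfaces attaining the bounds.
In Section \ref{Proof-main}, we prove the local estimate and deduce Theorem \ref{mainthm}.
In Section \ref{Classification}, we classify the lines of maximal contact order with two points of total ramification.
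In Section \ref{Proof-class}, we prove Theorem \ref{classthm}.


\section{Preliminaries}\label{Prelim}

This section fixes the notation and introduces the invariants of a line that are used later.

\subsection{Residual curves}

Let $(w:x:y:z)$ be coordinates on $\PB^{3}$ such that $L=\{y=z=0\}$.
The equation of $S$ has the form
$$
F=yP(w,x)-zQ(w,x)+(\textrm{terms of degree at least $2$ in $y,z$}),
$$
where $P$ and $Q$ have degree $n=d-1$.
Smoothness along $L$ means that $P$ and $Q$ have no common zero.
Hence the function $\varphi:=z/y$ extends to a morphism $S\rightarrow\PB^{1}$ whose restriction to $L$ is $P/Q$.
Its fibre over $\gamma\in k$ is the {\it residual curve}
$$
C_{\gamma}:=\{F(w,x,y,\gamma y)/y=0\}
$$
in the plane $z=\gamma y$, and similarly for $\gamma=\infty$.
The lines counted by $v(L)$ are exactly the lines contained in the residual curves.
Since every line on $S$ has self-intersection $2-d<0$, there are only finitely many of them.
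We also recall that every plane section of $S$ is reduced: a surface $zG+H^{2}K=0$ with $H$ non-constant is singular along $z=G=H=0$.

For $q\in L$, we denote by $e_{q}$ the ramification index of $\varphi|_{L}$ at $q$, and by $\nu_{q}$ the number of lines on $S$ through $q$ other than $L$.
The map $\varphi|_{L}$ has degree $n$, so it is separable and tamely ramified. Thus
\begin{equation}\label{RH}
v(L)=\sum_{q\in L}\nu_{q}
\quad\textrm{and}\quad
\sum_{q\in L}(e_{q}-1)=2d-4.
\end{equation}

In the chart $w=1$, the functions $x,y$ are \'etale coordinates on $S$ at every point of $L$ where $Q\neq 0$.
We expand
$$
\varphi=\sum_{i\geq 0}\varphi_{i}(x)\,y^{i},
$$
where the $\varphi_{i}\in k(x)$ are regular at these points and $\varphi_{0}=P/Q$.
The coordinates are called {\it adapted to $q$} if $q=(1:0:0:0)$ and $z=0$ is the tangent plane of $S$ at $q$.
In this case $\varphi\in k[[x,y]]$, and at $x=0$ we have $\ord\varphi_{0}=e_{q}$ and $\ord\varphi_{0}'=e_{q}-1$.

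\begin{lem}\label{cone-lem}
In coordinates adapted to $q$, the number $\nu_{q}$ is at most the number of distinct factors $x-ay$, $a\in k$, of the lowest degree form of $\varphi$.
In particular, $\nu_{q}\leq i+\ord\varphi_{i}$ for all $i\geq 0$.
\end{lem}

\begin{proof}
A line on $S$ through $q$ lies in the tangent plane.
If it is not $L$, then it is given by $z=x-ay=0$, and $\varphi$ vanishes on it.
Hence $x-ay$ divides $\varphi$, and therefore also its lowest degree form.
\end{proof}

\subsection{The contact order}

Since $\varphi_{0}'\neq 0$, there is a unique series $X(u,y)\in k(u)[[y]]$ with $X(u,0)=u$ and $\varphi(X(u,y),y)=\varphi_{0}(u)$.
The equation $x=X(u,y)$ describes the branch of the residual curve through the general point $x=u$ of $L$.
This branch is not a line, because $S$ contains only finitely many lines.
Therefore we can write
\begin{equation}\label{branch}
X(u,y)=u+A(u)y+B(u)y^{\mu}+O(y^{\mu+1}),
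\end{equation}
where $\mu\geq 2$, $A,B\in k(u)$ and $B\neq 0$.

\begin{defn}
The integer $\mu$ is called the {\it contact order} of $L$, and $A$ is called the {\it slope function} of $L$ in the given coordinates.
\end{defn}

The contact order is the intersection multiplicity of a general residual curve with its tangent line at a point of $L$.
It is thus independent of the coordinates, and B\'ezout's theorem gives $2\leq\mu\leq d-1$.
The lines of the first kind are those with $\mu=2$.

\begin{lem}\label{degree-lem}
The expression $\beta:=B\,\partial_{x}\otimes(dy)^{\otimes\mu}$ is a rational section of $T_{L}\otimes N_{L/S}^{-\mu}$ which does not depend on the coordinates.
In particular, if $b_{q}:=-\ord_{q}\beta$, then
$$
-\sum_{q\in L}b_{q}=2+\mu(d-2).
$$
\end{lem}

\begin{proof}
Let $q\in L$ be a general point, $C$ the residual curve through $q$, $\Pi$ its plane and $\Lambda$ its tangent line at $q$.
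Restricting a local equation of $\Lambda\subset\Pi$ to $C$ defines a canonical linear map
$$
N_{\Lambda/\Pi,q}^{\vee}\longrightarrow(T_{q}^{\vee}C)^{\otimes\mu}.
$$
The curve $C$ is transversal to $L$, so $N_{\Lambda/\Pi,q}=T_{q}L$ and $T_{q}C=N_{L/S,q}$.
The equation $x-u-A(u)y$ of $\Lambda$ restricts to $B(u)y^{\mu}+O(y^{\mu+1})$ on $C$.
Hence the above map is the value of $\beta$ at $q$.
The last assertion follows from $\deg N_{L/S}=2-d$.
\end{proof}

Note that $b_{q}=-\ord B$ in coordinates adapted to $q$.

\subsection{Lagrange's formula}

We need the following version of the classical inversion formula.
All factorials in it are invertible in $k$, since $\mu<d$.

\begin{lem}\label{Lagrange-lem}
Regard $A$ and $B$ as functions of $x$. Then
\begin{align}
\varphi_{i}&=\frac{(-1)^{i}}{i!}\big(A^{i}\varphi_{0}'\big)^{(i-1)}\qquad\textrm{for } 1\leq i<\mu,\label{Lag1}\\
\varphi_{\mu}&=\frac{(-1)^{\mu}}{\mu!}\big(A^{\mu}\varphi_{0}'\big)^{(\mu-1)}-B\varphi_{0}'.\label{Lag2}
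\end{align}
\end{lem}

\begin{proof}
Define $U,V\in k(x)[[y]]$ by $x=U+A(U)y$ and $x=X(V,y)$, with $U\equiv V\equiv x$ modulo $y$.
By \eqref{branch}, we have $V\equiv U-B(x)y^{\mu}$ modulo $y^{\mu+1}$. Hence
$$
\varphi=\varphi_{0}(V)\equiv\varphi_{0}(U)-B(x)\varphi_{0}'(x)y^{\mu}\pmod{y^{\mu+1}}.
$$
Differentiating the equation of $U$ gives $U_{y}=-A(U)U_{x}$.
For every $G\in k(u)$, it follows that
$$
\partial_{y}\big(G(U)U_{x}\big)=\partial_{x}\big(G(U)U_{y}\big)=-\partial_{x}\big((AG)(U)U_{x}\big).
$$
By induction, $\partial_{y}^{i}\varphi_{0}(U)=(-1)^{i}\partial_{x}^{i-1}\big((A^{i}\varphi_{0}')(U)U_{x}\big)$ for $i\geq 1$.
Setting $y=0$ proves both formulas.
\end{proof}


\section{Existence of lines of large valency}\label{Existence}

In this section, we show that each bound in Theorem \ref{mainthm} is reached.
Throughout, $L=\{y=z=0\}$.

\subsection{A family of surfaces in every degree}

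We begin with the elementary properties of the forms \eqref{family}.

\begin{lem}\label{family-lem}
Let $A=\sum_{i=-1}^{d+1}a_{i}u^{i}$, and let $f$ be a binary form of degree $d$.
\begin{enumerate}
\item[(1)] $F_{A,f}$ is a form of degree $d$ with $P=x^{n}$ and $Q=w^{n}$. In particular, it defines a surface which contains $L$ and is smooth along $L$.
\item[(2)] $c$ is a Laurent polynomial with exponents between $-1$ and $d+1$. The coefficients of $\gamma^{-1}$ and $\gamma^{d+1}$ are $\pm a_{-1}^{n}$ and $\pm a_{d+1}^{n}$.
\item[(3)] Put $A^{*}(u):=-u^{d}A(1/u)$ and $f^{*}(y,z):=-f(z,y)$. Then
$$
F_{A,f}(w,x,y,z)=-F_{A^{*},f^{*}}(x,w,z,y).
$$
\item[(4)] For $\gamma\in k^{*}$, the curve $C_{\gamma}$ consists of $n$ distinct lines if $c(\gamma)=0$, and it contains no line otherwise.
\item[(5)] If $d$ is even, $A$ is odd and $yz$ divides $f$, then the surface contains the lines $x=z=0$ and $w=y=0$.
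\end{enumerate}
\end{lem}

\begin{proof}
Write the roots of $u^{n}=\gamma$ as $\zeta u$ with $\zeta^{n}=1$, and expand \eqref{norm} in powers of $u$.
The exponents occurring in $N_{i}$ are multiples of $n$, and they lie between $-i$ and $(n+2)i+(n-i)=n(i+1)+i$.
For $i<n$, it follows that $N_{i}$ is a polynomial in $\gamma$ of degree at most $i+1$.
Since $N_{0}=x^{n}-\gamma w^{n}$, this gives (1). The case $i=n$ gives (2).

If $z=\gamma y$ and $u^{n}=\gamma$, then
\begin{equation}\label{swap}
x-uw-A(u)y=-u\big(w-u^{-1}x-A^{*}(u^{-1})z\big).
\end{equation}
The product of the factors $-u$ is $-\gamma$, so (3) follows.

The equation of $C_{\gamma}$ is $N_{A}+c(\gamma)y^{n}=0$.
For $\gamma\in k^{*}$, this curve meets $L$ transversally in $n$ points, and its tangent lines there are the $n$ factors of $N_{A}$.
A line in $C_{\gamma}$ must be one of these tangent lines, which proves (4).

In the situation of (5), $N_{A}(w,0,y;u^{n})$ is a product of an odd number of odd Laurent polynomials in $u$.
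Hence it has no constant term, and $F_{A,f}(w,0,y,0)=0$.
The second line is obtained from (3).
\end{proof}

\begin{prop}\label{example-prop}
For every $d\geq 3$, there is a smooth surface of degree $d$ with $v(L)\geq(d-1)(d+2)$.
For every even $d\geq 4$, there is one with $v(L)\geq d(d+1)$.
\end{prop}

\begin{proof}
For the first assertion, take $A=0$ and $f=y^{d}+z^{d}$. Then
$$
F_{A,f}=y(x^{n}+y^{n})-z(w^{n}-z^{n}).
$$
This is a surface of the classical type studied in \cite{BS07}. It is smooth, because both binary forms have distinct roots.
The residual curves over $\gamma=0$, $\gamma=\infty$ and the $d$ roots of $\gamma^{d}=-1$ each consist of $n$ distinct lines.

Now let $d$ be even. We take $A=A^{*}=u^{-1}-u^{d+1}$ and $f(1,\gamma)=f_{1}\gamma+\cdots+f_{d-1}\gamma^{d-1}$ with general coefficients.
Prescribing the value and the derivative of $f(1,\gamma)$ at a given point of $k^{*}$ imposes two independent conditions on the $f_{i}$.
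Hence $c$ has no multiple zero in $k^{*}$.
By Lemma \ref{family-lem}, it has $d+2$ zeros there, and $v(L)\geq(d+2)n+2=d(d+1)$.
It remains to prove smoothness away from $L$.

{\bf Case 1: $yz\neq 0$.}
In the chart $y=1$, the equation is $N_{A}(w,x,1;z)+c(z)=0$.
A singular point lies in the set $T=\{\partial_{w}N_{A}=\partial_{x}N_{A}=0\}$, which is independent of $f$.
For fixed $z\neq 0$, these two derivatives have the coprime leading forms $-nzw^{n-1}$ and $nx^{n-1}$. Thus $\dim T\leq 1$.
A singularity at a given point of $T$ prescribes the value and the derivative of $f(1,\gamma)$ at $\gamma=z$.
For general $f$, there is therefore no such singularity.

{\bf Case 2: $z=0$ and $y\neq 0$.}
The term $u^{d+1}$ of $A$ contributes only positive powers of $u$ to \eqref{norm}.
Put $y=1$, $x=r+s$ and $w=rs$. Then
$$
\prod_{u^{n}=\gamma}(x-uw-u^{-1})=\prod_{u^{n}=\gamma}\frac{(1-ru)(1-su)}{-u}=r^{n}+s^{n}-\gamma w^{n}-\gamma^{-1}.
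$$
So $C_{0}$ is given by $r^{n}+s^{n}=0$.
It is the union of the line $x=0$ and the distinct conics $x^{2}=(2-\zeta-\zeta^{-1})w$, where $\{\zeta,\zeta^{-1}\}$ runs over the pairs of non-trivial $n$-th roots of unity.
Its only singular point in this chart is $x=w=0$.
At this point, $\partial_{z}F_{A,f}$ is $f_{1}$ plus a constant independent of $f$, so it is non-zero.

The case $y=0$, $z\neq 0$ follows from Lemma \ref{family-lem} (3).
\end{proof}

\subsection{An exceptional pencil of quintics}

In degree five, the preceding construction gives valency $28$. The following surfaces have one more line.

\begin{prop}\label{quintic-prop}
Assume that $k$ has characteristic $0$ or $p>5$, and let $\tau\in k\setminus\{0,-4,-16\}$.
Then the quintic surface $S$ defined by
$$
F=x^{3}(xy-2zw-4yz)-w^{3}(zw-2xy-4yz)+\tau(y^{3}-z^{3})(xy+zw-yz)
$$
is smooth, and $v(L)\geq 29$.
\end{prop}

\begin{proof}
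{\bf Step 1: the lines.}
By substitution, $S$ contains the five lines
$$
x=z=0,\qquad w=y=0,\qquad x-\omega w=z-\omega y=0\quad(\omega^{3}=1).
$$
They lie in the residual curves over $0$, $\infty$ and $\omega$.
With $u=x/w$, we have
$$
\varphi_{0}(u)=\frac{u(u^{3}+2)}{2u^{3}+1}
\quad\textrm{and}\quad
\varphi_{0}'(u)=\frac{2(u^{3}-1)^{2}}{(2u^{3}+1)^{2}}.
$$
Thus $\varphi|_{L}$ has degree $4$, so that $S$ is smooth along $L$, and the branch points of $\varphi|_{L}$ are the cube roots of unity.

Since $\tau\neq 0,-4$, the equation
\begin{equation}\label{six-planes}
16\gamma^{3}=\tau(1-\gamma^{3})^{2}
\end{equation}
has six distinct roots, and they satisfy $\gamma^{3}\neq 0,1$.
Fix a root $\gamma$ and one of the four distinct points $u\in k^{*}$ with $\varphi_{0}(u)=\gamma$.
Put $r:=\gamma/u$. Then $r\neq 0,1$ and $(2r-1)u^{3}=2-r$. Consequently,
\begin{equation}\label{r-identities}
(2r-1)\gamma^{3}=r^{3}(2-r)
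\quad\textrm{and}\quad
(2r-1)(1-\gamma^{3})=(r-1)^{3}(r+1).
\end{equation}
Consider the line with homogeneous parameters $(w:\eta)$ given by
$$
x=u(w+\eta),\qquad y=\frac{1-r}{2r}\,\eta,\qquad z=\gamma y.
$$
It meets $L$ exactly at the point $u$. On this line,
\begin{align*}
xy-2zw-4yz&=uy\,(2r-1)(\eta-w),\\
zw-2xy-4yz&=uy\,(r-2)(w+2\eta),\\
xy+zw-yz&=uy\,(r+1)(2w+\eta)/2.
\end{align*}
Since $(w+\eta)^{3}(\eta-w)+w^{3}(w+2\eta)=\eta^{3}(2w+\eta)$, the restriction of $F$ is
$$
uy\,\eta^{3}(2w+\eta)\Big(2-r-\tau(1-\gamma^{3})\frac{(r-1)^{3}(r+1)}{16r^{3}}\Big).
$$
By \eqref{r-identities}, the last factor equals $\frac{2r-1}{16r^{3}}\big(16\gamma^{3}-\tau(1-\gamma^{3})^{2}\big)$, which vanishes by \eqref{six-planes}.
This gives $6\cdot 4=24$ further lines, and hence $v(L)\geq 29$.

{\bf Step 2: smoothness along $yz=0$.}
The substitution $(w,x,y,z)\mapsto(x,w,z,y)$ changes the sign of $F$, so it suffices to consider $z=0$ and $y\neq 0$.
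We have $F|_{z=0}=xy(x^{3}+2w^{3}+\tau y^{3})$.
The singular points of this curve with $y\neq 0$ satisfy $x=0$ and $\tau y^{3}=-2w^{3}$. At such a point,
$$
\partial_{z}F=-w^{4}+4yw^{3}+\tau y^{3}(w-y)=-3w^{3}(w-2y).
$$
This is non-zero, because $\tau\neq 0,-16$.

{\bf Step 3: smoothness on $yz\neq 0$.}
Put $y=1$, $x=sz$ and $w=t$. Then
$$
F=z\big(z^{3}G(s,t)-G(t,s)\big),
\quad\textrm{where}\quad
G(s,t):=s^{3}(s-2t-4)-\tau(s+t-1).
$$
At a singular point, $G(s,t)$ and $G(t,s)$ both vanish and their differentials are linearly dependent.
These two quartics have coprime leading forms.
By B\'ezout's theorem, it is therefore enough to find $16$ distinct common zeros.

On the diagonal, $-G(s,s)=s^{4}+4s^{3}+2\tau s-\tau$.
A multiple root would satisfy $\tau=-2s^{2}(s+3)$ and $s^{2}(s^{2}+2s-2)=0$, which forces $\tau\in\{0,-4\}$.
Hence there are four common zeros on the diagonal.
Next, put $\sigma:=s+t$ and $\Delta:=(s-t)^{2}$. We have
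\begin{align*}
G(s,t)-G(t,s)&=(s-t)\big((\sigma-1)\Delta-3\sigma^{2}\big),\\
G(s,t)+G(t,s)&=\tfrac{1}{8}(-\sigma^{4}+6\sigma^{2}\Delta+3\Delta^{2})-\sigma^{3}-3\sigma\Delta-2\tau(\sigma-1).
\end{align*}
For $\Delta=3\sigma^{2}/(\sigma-1)$, the first expression vanishes and the second becomes
$$
\frac{\sigma^{3}(4-\sigma)^{3}-16\tau(\sigma-1)^{3}}{8(\sigma-1)^{2}}.
$$
Let $\rho$ be one of the three cube roots of $16\tau$.
The equation $\sigma(4-\sigma)=\rho(\sigma-1)$ has discriminant $\rho^{2}-4\rho+16$, which is a factor of $\rho^{3}+64=16(\tau+4)\neq 0$.
Its roots are different from $0$ and $1$, and each of them determines $\rho$.
We obtain six values of $\sigma$, each with $\Delta\neq 0$, and thus twelve common zeros off the diagonal.
This proves the proposition.
\end{proof}


\section{Proof of Theorem \ref{mainthm}}\label{Proof-main}

We return to an arbitrary line $L$ on a smooth surface $S$ of degree $d$.
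Let $\mu$ be its contact order, and let $\varepsilon\in\{0,1\}$ be the residue of $\mu$ modulo $2$.
For $q\in L$, we set
$$
g_{q}:=\nu_{q}+b_{q}-(e_{q}-1).
$$
By \eqref{RH} and Lemma \ref{degree-lem}, we have
\begin{equation}\label{valency-formula}
v(L)=2+(\mu+2)(d-2)+\sum_{q\in L}g_{q}.
\end{equation}

\subsection{Preparatory lemmas}

Fix $q\in L$ and coordinates adapted to $q$, and drop the subscript $q$.
We denote by $j:=-\ord A$ the order of the pole of the slope function at $q$, with $j=-\infty$ if $A=0$.
Note that $b-(e-1)=-\ord(B\varphi_{0}')$.

\begin{lem}\label{pole-lem}
We have $(\mu-1)j\leq e-1$.
Moreover, if $j\geq 1$, $0\leq i<\mu$ and $i(j+1)\leq e$, then $\ord\varphi_{i}=e-i(j+1)$.
\end{lem}

\begin{proof}
Suppose that the inequality fails, and let $i$ be the least positive integer with $ij>e-1$.
Then $i<\mu$, and $A^{i}\varphi_{0}'$ has a pole of order $m:=ij-(e-1)$, where $1\leq m\leq j$.
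Taking $i-1$ derivatives multiplies the leading coefficient by $\pm m(m+1)\cdots(m+i-2)$.
This product is empty if $i=1$. If $i\geq 2$, it is non-zero in $k$, since
$$
m+i-2\leq j+i-2\leq(i-1)j\leq e-1<d.
$$
By \eqref{Lag1}, $\varphi_{i}$ has a pole at $q$, a contradiction.

The second assertion is clear for $i=0$.
For $i\geq 1$, the order $e-1-ij$ of $A^{i}\varphi_{0}'$ is at least $i-1$ and less than $d$.
So each of the $i-1$ derivatives in \eqref{Lag1} lowers it by exactly one.
\end{proof}

The next lemma is the main local estimate.

\begin{lem}\label{local-lem}
At every point $q\in L$, we have
\begin{equation}\label{local-ineq}
g\leq\frac{\mu+\varepsilon}{\mu-1}\,(e-1).
\end{equation}
Furthermore:
\begin{enumerate}
\item[(1)] if $e<\mu$, then $g\leq 0$;
\item[(2)] if $e=\mu$ and $j=1$, then $\nu\leq\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
We distinguish three cases.

{\bf Case 1: $e<\mu$.}
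By Lemma \ref{pole-lem}, $A$ is regular at $q$.
After replacing $x$ by $x-A(0)y$, we may assume that $A(0)=0$.
Then $(A^{i}\varphi_{0}')^{(i-1)}$ is divisible by $x^{e}$ for every $i\geq 1$.
By Lemma \ref{Lagrange-lem}, $x^{e}$ divides $\varphi_{0},\ldots,\varphi_{\mu-1}$ and $\varphi_{\mu}+B\varphi_{0}'$.
In particular, $B\varphi_{0}'$ is regular, and the lowest degree form of $\varphi$ is a multiple of $x^{e}$.
If $\nu=0$, we get $g\leq 0$.
Otherwise $\nu=1$ by Lemma \ref{cone-lem}, and the line is $x=z=0$.
Then $\varphi_{\mu}(0)=0$, so $B\varphi_{0}'$ vanishes at $q$, and again $g\leq 0$.
This proves (1), and \eqref{local-ineq} in this case.

{\bf Case 2: $e\geq\mu$ and $\mu j\leq e-1$.}
Here $A^{\mu}\varphi_{0}'$ is regular, and so is $B\varphi_{0}'$ by \eqref{Lag2}.
Lemma \ref{cone-lem} gives
$$
g\leq\nu\leq e\leq\frac{\mu}{\mu-1}(e-1).
$$

{\bf Case 3: $e\geq\mu$ and $\mu j\geq e$.}
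Now $j\geq 1$, and $A^{\mu}\varphi_{0}'$ has a pole of order $\mu j-e+1$.
By \eqref{Lag2}, the pole of $B\varphi_{0}'$ has order at most $\mu j-e+\mu$. Hence
\begin{equation}\label{case3}
g\leq\mu j+\mu-e+\nu.
\end{equation}
Since $j\leq(e-1)/(\mu-1)$ by Lemma \ref{pole-lem}, it suffices to prove that $g\leq\mu j+\varepsilon$.
Put $h:=\lfloor e/(j+1)\rfloor$.
From $e\leq\mu j$ we get $h<\mu$. On the other hand,
$$
2e-\mu(j+1)\geq 2(\mu-1)j+2-\mu(j+1)=(\mu-2)(j-1)\geq 0,
$$
so $2h\geq\mu-\varepsilon$.
\begin{enumerate}
\item[(i)] Suppose that $j\geq 2$. By Lemmas \ref{cone-lem} and \ref{pole-lem},
$$
\nu\leq h+\ord\varphi_{h}=e-hj\leq e-\mu+\varepsilon.
$$
Thus \eqref{case3} gives $g\leq\mu j+\varepsilon$.
\item[(ii)] Suppose that $j=1$. Then $e=\mu=2h+\varepsilon$.
For $i\leq h$, Lemma \ref{pole-lem} shows that $\varphi_{i}y^{i}$ starts with a non-zero multiple of $x^{e-2i}y^{i}$, which has degree $e-i$.
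The terms with $i>h$ have degree at least $i$.
If $\varepsilon=0$, the lowest degree form of $\varphi$ is therefore a multiple of $y^{h}$.
If $\varepsilon=1$, it is the product of $y^{h}$ and a linear form.
By Lemma \ref{cone-lem}, we obtain $\nu\leq\varepsilon$.
This proves (2), and \eqref{case3} gives $g\leq\mu+\varepsilon$.
\end{enumerate}
The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

Summing the local estimates gives a bound for each contact order.

\begin{prop}\label{contact-prop}
If $L$ has contact order $\mu$, then
$$
v(L)\leq 2+(d-2)\,\kappa(\mu),
\quad\textrm{where}\quad
\kappa(\mu):=\mu+4+\frac{2+2\varepsilon}{\mu-1}.
$$
\end{prop}

\begin{proof}
By \eqref{local-ineq} and \eqref{RH}, we have $\sum_{q}g_{q}\leq 2(d-2)(\mu+\varepsilon)/(\mu-1)$.
The assertion follows from \eqref{valency-formula}.
\end{proof}

\begin{rem}
For $\mu=2$, this is Segre's bound $8d-14$.
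For $\mu=3$, it is $9d-16$, which equals $20$ for quartics and $29$ for quintics.
\end{rem}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We have $\kappa(2)=8$, $\kappa(3)=9$, $\kappa(4)=26/3$ and $\kappa(5)=10$.
For $\mu\geq 5$, we have $\mu+4<\kappa(\mu)\leq\mu+5$, so $\kappa$ is increasing in this range.
Consequently, the maximum of $\kappa$ on $\{2,\ldots,d-1\}$ is $\kappa(d-1)$, except for $d=5$, where it is $\kappa(3)$.
For $d=5$, Proposition \ref{contact-prop} gives $v(L)\leq 29$.
For $d\neq 5$, it gives
$$
v(L)\leq 2+(d-2)\kappa(d-1)=
\begin{cases}
d^{2}+d & \textrm{if $d$ is even};\\
d^{2}+d-2 & \textrm{if $d$ is odd}.
\end{cases}
$$
These bounds are attained by Propositions \ref{example-prop} and \ref{quintic-prop}.
\end{proof}

\begin{cor}
At most $d+2$ planes through a line of a smooth surface of degree $d$ cut the surface in $d$ lines, and this bound is sharp.
\end{cor}

\begin{proof}
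Each such plane contributes $d-1$ to the valency, and every bound in Theorem \ref{mainthm} is less than $(d-1)(d+3)$.
The first surface in Proposition \ref{example-prop} has $d+2$ such planes.
\end{proof}

\begin{rem}
Some assumption on the characteristic is necessary.
In characteristic $p\geq 3$, the Fermat surface of degree $d=p+1$ is the Hermitian surface.
Its lines have valency $p(p^{2}+1)$, which exceeds $d(d+1)$.
\end{rem}


\section{Classification of lines with two total ramification points}\label{Classification}

In preparation for Theorem \ref{classthm}, we now assume that $L$ has contact order $\mu=n$ and that $\varphi|_{L}$ has two points of ramification index $n$.
We may then choose coordinates such that $P=x^{n}$ and $Q=w^{n}$.

\begin{prop}\label{normal-form-prop}
In any such coordinates, the slope function is a Laurent polynomial $A=\sum_{i=-1}^{d+1}a_{i}u^{i}$, and $F=F_{A,f}$ for some binary form $f$ of degree $d$.
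\end{prop}

\begin{proof}
The function $A=-\varphi_{1}/\varphi_{0}'$ is regular on $k^{*}$.
By Lemma \ref{pole-lem}, it has at most a simple pole at $u=0$.
By \eqref{swap}, the slope function in the coordinates $(x,w,z,y)$ is $-u^{d}A(1/u)$, and this also has at most a simple pole at $u=0$.
Hence $A$ has the stated form.

Let $\gamma$ be general, and let $R$ be the difference between $F(w,x,y,\gamma y)/y$ and $N_{A}(w,x,y;\gamma)$.
Both forms restrict to $x^{n}-\gamma w^{n}$ on $L$, so $y$ divides $R$.
Since $\mu=n$, the restriction of $R$ to each of the $n$ tangent lines $x=uw+A(u)y$ is a multiple of $y^{n}$.
Suppose that $R=y^{i}H$, where $1\leq i<n$ and $y$ does not divide $H$.
Then $H$ has degree less than $n$ and vanishes at $n$ distinct points of $L$, a contradiction.
Therefore $y^{n}$ divides $R$, which means that $F-F_{A,0}$ is a form in $y$ and $z$.
\end{proof}

Next we count the lines meeting $L$.

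\begin{lem}\label{count-lem}
In the situation of Proposition \ref{normal-form-prop}, assume that $d\geq 4$.
Let $m$ be the number of residual curves which consist of $n$ lines, and let $\delta\in\{0,1,2\}$ be the number of non-zero coefficients among $a_{-1},a_{d+1}$. Then
$$
m\leq d+2\quad\textrm{and}\quad mn\leq v(L)\leq mn+\delta.
$$
If $v(L)=mn+2$, then each of $C_{0}$ and $C_{\infty}$ contains exactly one line, and $c$ has $m$ distinct zeros in $k^{*}$.
\end{lem}

\begin{proof}
By Lemma \ref{family-lem}, the function $c$ has at most $d+\delta$ zeros in $k^{*}$.
The residual curves over these zeros consist of $n$ lines, and those over the other points of $k^{*}$ contain no line.

If $a_{-1}=0$, then $C_{0}$ has the equation $(x-a_{0}y)^{n}+c(0)y^{n}=0$.
Being reduced, it consists of $n$ distinct lines.
If $a_{-1}\neq 0$, then $C_{0}$ contains at most one line.
Indeed, such a line passes through the unique point of $C_{0}\cap L$, and Lemma \ref{local-lem} (2) applies at this point.
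The same statements hold for $a_{d+1}$ and $C_{\infty}$.
Hence $m\leq(d+\delta)+(2-\delta)$, and the other assertions follow.
\end{proof}


\section{Proof of Theorem \ref{classthm}}\label{Proof-class}

We first check that lines of large valency satisfy the assumptions of Section \ref{Classification}.

\begin{lem}\label{large-lem}
If $d\geq 6$ and $v(L)\geq d^{2}+4$, then $\mu=n$ and $\varphi|_{L}$ has two points of ramification index $n$.
\end{lem}

\begin{proof}
Suppose that $\mu\leq d-2$.
For $d=6$, Proposition \ref{contact-prop} gives $v(L)\leq 2+4\kappa(3)=38$.
For $d\geq 7$, it gives
$$
v(L)\leq 2+(d-2)\kappa(d-2)\leq d^{2}+2+\frac{4}{d-3}\leq d^{2}+3.
$$
Both contradict the hypothesis, so $\mu=n$.
By Lemma \ref{local-lem}, we have $g_{q}\leq 0$ if $e_{q}<n$, and $g_{q}\leq d$ if $e_{q}=n$.
If at most one point had $e_{q}=n$, then \eqref{valency-formula} would give $v(L)\leq 2+(d+1)(d-2)+d=d^{2}$.
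\end{proof}

\begin{proof}[Proof of Theorem \ref{classthm}]
(1) By Lemma \ref{large-lem} and Proposition \ref{normal-form-prop}, the surface has an equation $F_{A,f}=0$.
If $m\leq d+1$ in Lemma \ref{count-lem}, then $v(L)\leq(d+1)n+2=d^{2}+1$.
Hence $m=d+2$, and (1) follows from the same lemma.

(2) If $(S,L)$ has an equation as stated, then $v(L)\geq d(d+1)$ by Lemma \ref{family-lem} (4) and (5), and equality holds by Theorem \ref{mainthm}.

Conversely, suppose that $v(L)=d(d+1)=(d+2)n+2$.
By (1) and Lemma \ref{count-lem}, each of $C_{0}$ and $C_{\infty}$ contains a line.
Adding a multiple of $y$ to $x$ and a multiple of $z$ to $w$ does not change $P$ and $Q$.
So we may assume that these lines are $x=z=0$ and $w=y=0$.
We apply Proposition \ref{normal-form-prop} and Lemma \ref{count-lem} in these coordinates.
Then $a_{-1}a_{d+1}\neq 0$, and $c$ has $d+2$ distinct zeros in $k^{*}$.
Since $f(y,z)=F(0,0,y,z)$, the form $f$ is divisible by $yz$.

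It remains to prove that $A$ is odd.
The function $\varphi$ vanishes on the line $x=z=0$, so $\varphi_{i}(0)=0$ for all $i$.
As $\varphi_{0}=x^{n}$, formula \eqref{Lag1} shows that the coefficient of $u^{2i-n}$ in $(uA)^{i}$ vanishes for $1\leq i<n$.
Suppose that $uA$ contains a term of odd degree at most $n-2$, and let $r$ be the least such degree.
For $i=(n+r)/2<n$, the coefficient of $u^{r}$ in $(uA)^{i}$ is $i\,a_{-1}^{i-1}a_{r-1}\neq 0$, a contradiction.
Hence $a_{0}=a_{2}=\cdots=a_{d-4}=0$.
The same argument for $A^{*}$ gives $a_{d}=a_{d-2}=\cdots=a_{4}=0$.
Since $d\geq 6$, all coefficients of even index vanish, as required.
\end{proof}

\end{document}
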